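# Yang–Baxter algebras based on the multi-colour BWM algebra

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Baxterization of the $m$-colour Birman–Wenzl–Murakami (BWM) algebra, which Grimm and Warnaar obtained for $m=2$. For $m\ge3$ we prove that a regular solution of the Yang–Baxter equation with scalar coefficients contains the braid of at most one colour. Allowing the coefficients to depend on the Jucys–Murphy elements, we construct an elliptic Baxterization of the generic algebra for every $m$. Its trigonometric limit for $m=2$ is the solution of Grimm and Warnaar. The same face operators give elliptic extensions of their RSOS models, and RSOS models with any number of colours.

## 1 Introduction

A two-dimensional lattice model has commuting transfer matrices when its weights obey the Yang–Baxter equation (YBE) [1]. *Baxterization* [2] produces such weights from a braid-monoid algebra, the Birman–Wenzl–Murakami (BWM) algebra [3, 4] being a standard example [5]. Grimm and Pearce [6] introduced multi-colour braid-monoid algebras and conjectured that these can be Baxterized as well.

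For two colours, solutions were found by Warnaar and Nienhuis [7] in the Temperley–Lieb case and by Grimm and Warnaar [8] in the BWM case; see also Ref. [9]. Refs. [7, 8] both leave the case of more colours open, and we know of no later solution. (The Fuss–Catalan models [10] have many colours, but their strings do not cross.) Moreover, the RSOS models of Ref. [8] are trigonometric. Elliptic extensions have been given when the second colour is trivial [11], and for the Temperley–Lieb models built on two A-type Dynkin diagrams [7].

Here we treat any number $m$ of colours. After defining the algebra in Sec. 2, we show in Sec. 3.1 that a Baxterization of the kind found in Ref. [8] does not exist for $m\geq3$, whatever the parameters. In the remainder of Sec. 3 we construct elliptic solutions of the YBE on a general class of graphs. Sec. 4 turns these into a Baxterization of the generic $m$-colour algebra whose coefficients depend on the Jucys–Murphy elements, and then into solvable RSOS models. Sec. 5 discusses the scope of the results.

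## 2 The multi-colour BWM algebra

We use the diagrammatic definition of Refs. [6, 8], with $N$ strings and colours $1,\ldots,m$. For $j=1,\ldots,N-1$ there are the following generators, acting at positions $j$ and $j+1$:

- $p_j^{(c,c')}$ projects onto the colours $(c,c')$;
- $b_j^{\pm(c,c')}$ crosses the strings, taking $(c,c')$ to $(c',c)$;
- $e_j^{(c,c')}$ closes an arc of colour $c$ and opens one of colour $c'$.

Products act from right to left and vanish if the colours do not match. Diagrams are taken up to regular isotopy. For $c\ne c'$ over- and undercrossings are identified and written $b_j^{(c,c')}$. A closed loop of colour $c$ gives a factor $\sqrt{Q_c}$, and the generators of colour $(c,c)$ satisfy

$$b^+-b^-=z_c\,(p-e),\qquad b^+e=e\,b^+=\omega_c\,e,\qquad \sqrt{Q_c}=1-\frac{\omega_c-\omega_c^{-1}}{z_c},\tag{2.1}$$

with $z_c=q_c^{-1}-q_c\neq0$.

A diagram is thus a superposition of $m$ independent one-colour tangles. One-colour tangles with given end points have a basis labelled by the pairings of these points [12]. Hence the algebra has a basis labelled by coloured pairings, and its dimension is $m^N(2N-1)!!$.

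We shall also need the sums over colours and the *Jucys–Murphy elements*,

$$\mathsf B_j=\sum_{c,c'}b_j^{+(c,c')},\qquad \mathsf E_j=\sum_{c,c'}e_j^{(c,c')},\qquad J_1=\sum_{c,c'}\omega_c^{-1}p_1^{(c,c')},\qquad J_{j+1}=\mathsf B_jJ_j\mathsf B_j .\tag{2.2}$$

## 3 Baxterization

Face operators $X_j(u)$ generate a *Yang–Baxter algebra* (YBA) if

$$X_j(u)X_{j+1}(u+v)X_j(v)=X_{j+1}(v)X_j(u+v)X_{j+1}(u)\tag{3.1}$$

and $X_j(u)$ commutes with $X_k(v)$ for $|j-k|\ge2$. They are *regular* if they are analytic near $u=0$ and $X_j(0)$ is the identity $\mathcal I$. The solution of Ref. [8], for $m=2$, $q_1=q_2=\mathrm e^{-\mathrm i\lambda}$ and $\omega_1\omega_2=\mathrm e^{-2\mathrm i\eta}$, is

$$\begin{aligned}X_j(u)={}&\sum_c\Big[p_j^{(c,c)}-\frac{\sin u}{2\mathrm i\sin\lambda\sin\eta}\big(\mathrm e^{\mathrm i(\eta-u)}b_j^{+(c,c)}-\mathrm e^{\mathrm i(u-\eta)}b_j^{-(c,c)}\big)\Big]\\&+\frac{\sin u\,\sin(\eta-u)}{\sin\eta}\sum_{c\ne c'}\Big[\frac{p_j^{(c,c')}}{\sin u}+\frac{b_j^{(c,c')}}{\sin\lambda}+\frac{e_j^{(c,c')}}{\sin(\eta-u)}\Big].\end{aligned}\tag{3.2}$$

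Our $\eta$ is called $\eta\lambda$ in Ref. [8].

### 3.1 Scalar coefficients

The most general face operator with scalar coefficients is

$$X_j(u)=\sum_{c,d}\Big[P_{cd}(u)\,p_j^{(c,d)}+B_{cd}(u)\,b_j^{+(c,d)}+E_{cd}(u)\,e_j^{(c,d)}\Big].\tag{3.3}$$

*Let $m\ge3$, with arbitrary $q_c$ and $\omega_c$. If (3.3) is a regular solution of the YBE, then $B_{cc}\not\equiv0$ for at most one colour $c$.*

To prove this we set $w=u+v$ and label the components of Eq. (3.1) by their incoming and outgoing colours. By regularity $P_{cd}(0)=1$ and $B_{cd}(0)=E_{cd}(0)=0$.

We first show that $B_{aa}\not\equiv0$ forces all mixed generators involving the colour $a$ to occur. Let $p,b,e,z,\omega,\sqrt Q$ refer to this colour, with $b=b^+$, and let $X^a$ be the part of (3.3) with $c=d=a$. Put $\varphi=B_{aa}/P_{aa}$. Modulo diagrams containing arcs we have $b^2=p+zb$, and the component $aaa\to aaa$ gives

$$\varphi(w)=\varphi(u)+\varphi(v)+z\varphi(u)\varphi(v),\qquad\text{so}\qquad \varphi(u)=(\mathrm e^{\kappa u}-1)/z,\quad\kappa\ne0.\tag{3.4}$$

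For $d\ne a$, the component $aad\to aad$ reads, modulo $e$,

$$P_{ad}(w)X^a(u)X^a(v)=P_{ad}(u)P_{ad}(v)X^a(w)+B_{ad}(u)B_{da}(v)P_{ad}(w)\,p .$$

The left side is proportional to $(1+\varphi(u)\varphi(v))p+\varphi(w)b$, which is not a multiple of $X^a(w)$. Hence $B_{ad}B_{da}\not\equiv0$. Next, the component $aad\to ada$ is

$$P_{ad}(u)\big[B_{ad}(w)X^a(v)-B_{ad}(v)X^a(w)\big]=B_{ad}(u)P_{da}(v)P_{ad}(w)\,p-B_{da}(u)E_{ad}(v)E_{da}(w)\,e .$$

The coefficient of $b$ shows that $B_{ad}/B_{aa}$ is constant. By left-right reflection, so is $B_{da}/B_{aa}$. We now divide $X_j$ by $B_{aa}$, keeping the same letters. Then $B_{ad}$ and $B_{da}$ are non-zero constants, and every $P_{cd}$ has a simple pole at $0$ with residue $z/\kappa$. The coefficients of $p$ and $e$ become

$$P_{ad}(u)\big[P_{aa}(v)-P_{aa}(w)\big]=P_{da}(v)P_{ad}(w),\tag{3.5}$$

$$B_{ad}P_{ad}(u)\big[E_{aa}(w)-E_{aa}(v)\big]=B_{da}E_{ad}(v)E_{da}(w).\tag{3.6}$$

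Suppose that $E_{ad}E_{da}\equiv0$ for one $d\neq a$. By Eq. (3.6), $E_{aa}$ is then a constant $\gamma$, and $E_{ad}E_{da}\equiv0$ for every $d\ne a$. Loops of other colours drop out of $aaa\to aaa$. With $U=b+\gamma e$ and Eq. (3.4), this component reduces to

$$U_1U_2U_1-U_2U_1U_2+P_{aa}(w)\big[(U_1^2-zU_1)-(U_2^2-zU_2)\big]=0 .$$

Since $P_{aa}$ is not constant, the two parts vanish separately. In the first we use $e_1e_2b_1=e_1b_2^-$, $b_1e_2b_1=b_2^-e_1b_2^-$ and Eq. (2.1). The coefficient of $e_1b_2^-$ is $\gamma(\gamma-z)$, so $\gamma=0$ or $\gamma=z$. The second part requires $\gamma^2\sqrt Q+2\gamma\omega-\gamma z-z\omega=0$. For $\gamma=0$ and $\gamma=z$ this expression equals $-z\omega$ and $z/\omega$, a contradiction. Thus $E_{ad}E_{da}\not\equiv0$ for all $d\ne a$.

Now assume that $B_{11}\not\equiv0$ and $B_{22}\not\equiv0$, and normalize as above with $a=1$. Every pair of the colours $1,2,3$ contains $1$ or $2$. For such pairs, therefore, $B_{cd}$ is a non-zero constant and $E_{cd}\not\equiv0$. Put $r_{cd}=B_{cd}/B_{dc}$. For $\{a,c,d\}=\{1,2,3\}$ we have the components

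$$\begin{aligned}ada\to cdc:&\quad r_{ad}\,r_{dc}=1,\\ aad\to cdc:&\quad P_{ad}(u)E_{ac}(w)-P_{cd}(u)E_{ac}(v)=r_{dc}E_{ad}(v)E_{dc}(w),\\ daa\to cdc:&\quad P_{da}(u)E_{ac}(w)-P_{dc}(u)E_{ac}(v)=r_{cd}E_{ad}(v)E_{dc}(w),\\ adc\to dac:&\quad P_{da}(u)P_{ac}(w)+P_{ad}(v)P_{dc}(w)=P_{dc}(u)P_{ac}(v),\end{aligned}\tag{3.7}$$

where $u$ and $v$ have been interchanged in the third line. The first line, taken for all orderings, gives $r_{cd}=r_{dc}=\pm1$. With $\Delta_{cd}=P_{cd}-P_{dc}$, the next two then give

$$\Delta_{ad}(u)E_{ac}(u+v)=-\Delta_{dc}(u)E_{ac}(v).$$

Unless all $\Delta_{cd}$ vanish, each of $\Delta_{12}/\Delta_{23}$, $\Delta_{23}/\Delta_{31}$ and $\Delta_{31}/\Delta_{12}$ tends to $-1$ as $u\to0$. Their product is $1$, so this is impossible, and $P_{cd}=P_{dc}$.

Letting $u\to0$ in Eq. (3.5) now yields $P_{ad}^2=-(z/\kappa)P_{aa}'$ for $a=1,2$. Since $P_{11}=1/\varphi$ and all residues agree,

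$$P_{12}=P_{13}=P_{23}=\frac{z}{2\sinh(\kappa u/2)} .$$

The last line of (3.7) then says that $\sinh(\kappa u/2)$ is additive in $u$. This contradicts $\kappa\ne0$ and completes the proof.

The bound is attained. If $\sum_{c\ge2}\sqrt{Q_c}=-q_1^2-q_1^{-2}$, the colours $2,\ldots,m$ can be merged into one Temperley–Lieb colour, and (3.2) applies.

### 3.2 Elliptic face operators

To pass beyond two colours, the coefficients must depend on the state. We describe this dependence in terms of paths on a graph.

#### 3.2.1 Notation

Let $\Lambda=\pi\mathbb Z+\pi\tau\mathbb Z$ with $\operatorname{Im}\tau>0$, and let $\mathbb E=\mathbb C/\Lambda$. A *half-period* is one of the four points $h\in\mathbb E$ with $2h=0$. We fix $\lambda$ and $\eta$ with

$$2\lambda\notin\Lambda,\qquad2\eta\notin\Lambda .\tag{3.8}$$

Put $\theta(z)=\vartheta_1(z)/\vartheta_1'(0)$, $\zeta=\theta'/\theta$ and $t(z)=\operatorname{Im}z/\operatorname{Im}\pi\tau$, and define

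$$\phi(u,z)=\mathrm e^{2\mathrm iu\,t(z)}\frac{\theta(u+z)}{\theta(u)\theta(z)},\qquad\psi_y(z)=\mathrm e^{4\mathrm iy\,t(z)}\frac{\theta(z+y)}{\theta(z-y)},\qquad s(z)=\frac{\theta(z+\lambda)\theta(z-\lambda)}{\theta(\lambda)^2\theta(z)^2}.$$

Here $s(z)=\wp(\lambda)-\wp(z)$, and $\phi$ is the Kronecker function in a doubly periodic normalization, as in Ref. [13]. All three are functions of $z\in\mathbb E$.

We say that a function $f$ on $\mathbb E$ has *index* $\iota$ if $\mathrm e^{-2\mathrm i\iota t(z)}f(z)$ is meromorphic. Indices add under multiplication, and functions of index $0$ are elliptic. The residue at a simple pole $z_0$ means $\lim(z-z_0)f(z)$.

We use the classical identities

$$\phi(-u,-z)=-\phi(u,z),\qquad\phi(u,z)\phi(-u,z)=s(u)-s(z),\tag{3.9}$$

$$\phi(u,x)\phi(v,y)=\phi(u+v,x)\phi(v,y-x)+\phi(u+v,y)\phi(u,x-y).\tag{3.10}$$

For $\ell\in\Lambda$ we have $\phi(u+\ell,z)=\chi_z(\ell)\phi(u,z)$, where $\chi_z(\pi)=\mathrm e^{2\pi\mathrm i\beta}$ and $\chi_z(\pi\tau)=\mathrm e^{-2\pi\mathrm i\alpha}$ for $z=\pi\alpha+\pi\tau\beta$ with $\alpha,\beta$ real. This character is unitary, and is trivial only for $z=0$ in $\mathbb E$. Finally, $\psi_y(z)\psi_y(-z)=1$. For $2y\notin\Lambda$, $\psi_y$ equals $-1$ at $0$ and $+1$ at the other half-periods.

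#### 3.2.2 Admissible graphs

Let $\mathcal G$ be a locally finite subgraph of a hypercubic lattice, possibly of infinite dimension. Each step $a\to b$ carries a *content* $x(a,b)=-x(b,a)\in\mathbb E$. Each vertex carries a number $g_a\ne0$ and a function $\Omega_a$ of index $2\eta$. We call $\mathcal G$ *admissible* if the following hold.

**(A)** If $(a,b,d)$ is a path with $a\ne d$ and contents $x,y$, then $x\ne y$. If $x-y=\pm\lambda$, it is the only two-step path from $a$ to $d$. Otherwise there is a second path $(a,b',d)$, with contents $y,x$, and the two form a *square*.

**(B)** The steps leaving a vertex have distinct contents, except for *forks*. A fork is a pair of opposite steps $a\to b_\pm$ with a common content $x$, where $2x=\lambda$ and $g_{b_+}=g_{b_-}$. The reverse of a step in a fork is not in a fork.

**(C)** For every vertex $a$ and every step $a\to b$ of content $x$,

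$$\Omega_a(z)\Omega_a(-z)=s(2z),\qquad\Omega_b(z)=\Omega_a(z)\,\frac{s(z+x)}{s(z-x)} .\tag{3.11}$$

The function $\Gamma_a(z)=\Omega_a(z)+\phi(\eta,2z)$ has at most simple poles. Its residue at any point is the sum of $g_b/g_a$ over the steps $a\to b$ with that content.

The $\Omega_a$ are elliptic analogues of the generating functions of Nazarov [14] and of Beliakova and Blanchet [15].

We note two consequences. First, by Eq. (3.11), $\Omega_a$ has residue $\pm\frac12$ at a half-period $h$, so that $\Gamma_a$ has residue $1$ or $0$ there. If a step $a\to b$ has content $h$, then $g_b=g_a$, $\Omega_b=\Omega_a$ and, for real $\epsilon$ and some constant $K$,

$$\Omega_a(h+\epsilon)=\frac1{2\epsilon}+K+O(\epsilon).\tag{3.12}$$

Second, a square as in (A) satisfies

$$\frac{g_ag_d}{g_bg_{b'}}=\frac{s(x+y)}{s(x-y)} .\tag{3.13}$$

If $y$ is a half-period, both sides equal $1$. Otherwise, compare the residues of $\Omega_a$ and $\Omega_b$ at $y$. By (A), the steps $a\to b'$ and $b\to d$ are either both in forks or both not.

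#### 3.2.3 Face weights

Choose roots $\rho_a=\sqrt{g_a}$ and an even function $\sigma$ with $\sigma^2=s$, not necessarily continuous. Consider paths $(a,b,d)$ and $(a,b',d)$ with contents $x,y$ and $x',y'$. If they form a square, let $o$ and $o'$ be its lowest and highest corners, and let $x_1,x_2$ be the contents of its steps leaving $o$. Then put $T=\sigma(x_1-x_2)\rho_o\rho_{o'}$. If they do not form a square, put $T=0$. Define

$$F(a,b,d,b'|u)=\delta_{b,b'}\,\rho_a\rho_d\,\phi(u,x-y)+\delta_{a,d}\,\rho_b\rho_{b'}\,\phi(\eta-u,-x-x')+T .\tag{3.14}$$

By (A) this is finite unless $a=d$, $b=b'$ and $x$ is a half-period. In that case we set

$$F(a,b,a,b|u)=g_a\big[\zeta(u)+\zeta(\eta-u)-K\big].\tag{3.15}$$

The face operators act on paths $\{a\}=(a_0,\ldots,a_N)$ by

$$R_j(u)_{\{a\},\{a'\}}=\frac{F(a_{j-1},a_j,a_{j+1},a_j'|u)}{\rho_{a_{j-1}}\rho_{a_{j+1}}}\prod_{k\ne j}\delta_{a_k,a_k'},\qquad X_j(u)=\frac{\theta(u)\theta(\eta-u)}{\theta(\eta)}\,R_j(u).\tag{3.16}$$

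The signs of the $\rho_a$ are immaterial. Replacing $\rho_a$ by $\varepsilon_a\rho_a$ with $\varepsilon_a=\pm1$ amounts to multiplying each path by the product of $\varepsilon_a\varepsilon_b$ over its descending steps $a\to b$.

*On every admissible graph the operators (3.16) are regular and generate a YBA. They obey the crossing symmetry and the inversion relation*

$$F(a,b,d,b'|u)=F(b,d,b',a|\eta-u),\qquad R_j(u)R_j(-u)=s(u)\,\mathcal I .\tag{3.17}$$

Regularity, crossing symmetry and commutativity for $|j-k|\ge2$ can be read off from the definitions. We prove the inversion relation in Sec. 3.3 and the YBE in Sec. 3.4. The use of these properties and of quasi-periodicity to reduce the YBE to a few cases goes back to Jimbo, Miwa and Okado [16].

### 3.3 Inversion relation

The operator $R_j$ splits into blocks labelled by $(a,d)=(a_{j-1},a_{j+1})$. For $a\ne d$ a block is either the number $\phi(u,\pm\lambda)$ or a symmetric $2\times2$ matrix with diagonal entries $\phi(u,\pm(x-y))$. By Eq. (3.13), its off-diagonal entry has square $s(x-y)$. In both cases Eq. (3.9) gives the result.

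For $a=d$, label the steps leaving $a$ by $\mu$, with end points $b_\mu$ and contents $x_\mu$, and put $\gamma_\mu=\rho_{b_\mu}/\rho_a$. Suppose first that no $x_\mu$ is a half-period. The block is

$$M_{\mu\nu}(u)=\delta_{\mu\nu}\,\phi(u,2x_\mu)-\gamma_\mu\gamma_\nu\,\phi(u-\eta,x_\mu+x_\nu),$$

and therefore

$$\big(M(u)M(-u)\big)_{\mu\nu}=\delta_{\mu\nu}\big(s(u)-s(2x_\mu)\big)+\gamma_\mu\gamma_\nu\Big[\sum_\kappa\gamma_\kappa^2f(x_\kappa)-\Sigma\Big],\tag{3.18}$$

where

$$\begin{aligned}f(z)&=\phi(u-\eta,z+x_\mu)\,\phi(-u-\eta,z+x_\nu),\\ \Sigma&=\phi(u,2x_\mu)\phi(-u-\eta,x_\mu+x_\nu)+\phi(-u,2x_\nu)\phi(u-\eta,x_\mu+x_\nu).\end{aligned}$$

Let $\operatorname{Res}$ denote the sum of the residues at the poles of $f$. By (A), these poles differ from all the $x_\kappa$. Since $\Gamma_af$ is elliptic, the sum over $\kappa$ equals $-\operatorname{Res}(\Gamma_af)$. Applying Eq. (3.10) to both terms of $\Sigma$, two of the four resulting terms cancel, leaving

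$$\Sigma=\phi(-\eta,2x_\mu)\phi(-u-\eta,x_\nu-x_\mu)+\phi(-\eta,2x_\nu)\phi(u-\eta,x_\mu-x_\nu)=-\operatorname{Res}\big(\phi(\eta,2z)f\big).$$

The equality of the outer expressions extends to $x_\mu=x_\nu$ by continuity. The square bracket in Eq. (3.18) is thus $-\operatorname{Res}(\Omega_af)$.

Now $\Omega_a(z)=s(2z)/\Omega_a(-z)$ vanishes at $-x_\mu$. For a fork the zero is double and $s(2x_\mu)=0$. Otherwise $\Omega_a(z)/(z+x_\mu)$ tends to $-s(2x_\mu)/\gamma_\mu^2$. In all cases the bracket equals $\delta_{\mu\nu}s(2x_\mu)/\gamma_\mu^2$, as required.

If the contents at $a$ include a set $H$ of half-periods, replace $\Omega_a$ by $\Omega_a(z)\prod_{h\in H}\psi_\epsilon(z-h)$ and $\eta$ by $\eta+|H|\epsilon$, with $\epsilon$ small and real. This preserves the first of Eqs. (3.11) and makes the residue $-\frac12$ at every half-period. The pole of $\Gamma_a$ at $h$ moves to $h+\epsilon$, and by Eq. (3.12) its residue becomes $1+2K\epsilon+O(\epsilon^2)$. The computation above applies to the block built from the new poles and residues. Its diagonal entry at $h+\epsilon$ is

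$$\phi(u,2\epsilon)-\big(1+2K\epsilon+O(\epsilon^2)\big)\,\phi(u-\eta-|H|\epsilon,2\epsilon)=\zeta(u)+\zeta(\eta-u)-K+O(\epsilon).$$

All other entries are continuous at $\epsilon=0$. Letting $\epsilon\to0$ completes the proof of Eq. (3.17).

### 3.4 Yang–Baxter equation

It suffices to take $j=1$. Put

$$Y(u,v)=R_1(u)R_2(u+v)R_1(v),\qquad\tilde Y(u,v)=R_2(v)R_1(u+v)R_2(u).$$

Two paths $(a_0,a_1,a_2,a_3)$ and $(a_0,a_5,a_4,a_3)$ form a hexagon with contents $x_i=x(a_{i-1},a_i)$, the indices being taken modulo $6$. Write $\rho_i=\rho_{a_i}$ and $F_i=F(a_{i-1},a_i,a_{i+1},k|u_i)$, where $u_1=u_4=u$, $u_2=u_5=v$ and $u_3=u_0=\eta-u-v$. By crossing symmetry, the matrix element of $Y-\tilde Y$ between the two paths is $Z/(\rho_0\rho_3)$, with

$$Z=\sum_k\frac{F_1F_3F_5}{\rho_k\rho_0\rho_2\rho_4}-\sum_k\frac{F_0F_2F_4}{\rho_k\rho_1\rho_3\rho_5} .\tag{3.19}$$

The sums run over the common neighbours of $a_0,a_2,a_4$ and of $a_1,a_3,a_5$, respectively. Rotating the hexagon by one step, together with the $u_i$, changes only the sign of $Z$.

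We first show that $Z$ is constant. Under $u\to u+\ell$ with $\ell\in\Lambda$, the weights (3.14) and (3.15) acquire the factor $\chi_{x-y'}(\ell)$. At fixed $v$, $Z$ therefore acquires the factor $\chi_{x_1+x_4}(\ell)$.

Modulo $\Lambda$, the only possible poles of $Z$ are simple ones at $u_i=0$ and $u_i=\eta$. There is none at $u_1=0$, because $R_j$ has residue $\mathcal I$ there. There is none at $u_3=\eta$, that is $u+v=0$, by the inversion relation. Rotation removes the others.

Thus $Z$ is entire and bounded in $u$. It is independent of $u$, and vanishes unless $x_1+x_4=0$. By rotation, $C=Y-\tilde Y$ is a constant matrix, and $Z=0$ unless

$$x_{i+3}=-x_i\qquad\text{for all }i.\tag{3.20}$$

We assume this from now on and distinguish two cases.

*Hexagons with $a_{i-1}=a_{i+1}$ for some $i$.* We may take $a_0=a_2=a$. The inversion relation gives $Y(u,v)Y(-v,-u)=\tilde Y(u,v)\tilde Y(-v,-u)$, that is,

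$$Y(u,v)\,C+C\,\tilde Y(-v,-u)=0 .$$

By Eq. (3.8), the second term has no pole at $v=\eta$. Since $R_1(u)R_2(u+\eta)$ is invertible for generic $u$, the residue of $R_1$ at $\eta$ annihilates $C$. With the other five vertices fixed, this says

$$\sum_{a_1}\rho_{a_1}Z=0 .\tag{3.21}$$

Only steps $a\to a_1$ of content $x=-x_4$ contribute. Hence $Z=0$, unless there are two such steps, forming a fork $a\to b_\pm$.

In that event $\Omega_a$ has a double zero at $-x$, whereas $\Omega_{a_3}$ has a pole there because $x_4=-x$. So $s(z+x_3)/s(z-x_3)$ has a triple pole at $-x$, which forces $x_3=x$. By (B) and Eq. (3.20), $a_4=a$ and $a_1,a_3,a_5\in\{b_+,b_-\}$. Eq. (3.21) and its rotations show that $\rho_1\rho_3\rho_5Z$ changes sign when one of $a_1,a_3,a_5$ is switched to the other end of the fork. It therefore changes sign when all three are switched.

On the other hand, it is invariant under that switch. To see this, take $\rho_{b_+}=\rho_{b_-}$ and note that no square occurs in Eq. (3.19). The first sum and the term $k=a$ of the second are then symmetric in $b_\pm$. Other terms arise only if $a_1=a_3=a_5=b$. Their sum depends only on $\rho_a$, $\rho_b$ and the poles and residues of $\Gamma_b$, and $\Gamma_{b_+}=\Gamma_{b_-}$ by Eq. (3.11). Hence $Z=0$.

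*Hexagons with $a_{i-1}\ne a_{i+1}$ for all $i$.* Let $k$ occur in the first sum. If $k=a_1$, then $(a_2,a_3,a_4,k)$ is a square. This gives $-x_2=x_4=-x_1$, contrary to (A). Likewise $k\ne a_3,a_5$. All three faces are therefore squares, meeting at a corner $k$ of a unit cube, and $k$ is unique. By (A) and Eq. (3.20), the other three faces of this cube are squares of $\mathcal G$ too. The same argument applies to the second sum. So either both sums are empty, or each has a single term, and these terms $V_k$ belong to opposite corners of a cube.

Label the corners by the subsets of $\{1,2,3\}$, the lowest being $\emptyset$. Opposite faces carry the same factor $\sigma$. Dropping these common factors, we find

$$V_1=V_{23}=\rho_\emptyset\rho_{123},\qquad V_\emptyset=g_\emptyset\frac{\rho_{12}\rho_{13}\rho_{23}}{\rho_1\rho_2\rho_3},\qquad V_{123}=g_{123}\frac{\rho_1\rho_2\rho_3}{\rho_{12}\rho_{13}\rho_{23}},$$

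and similarly $V_2=V_{13}$ and $V_3=V_{12}$. The equality $V_\emptyset=V_{123}$ amounts to $g_\emptyset g_{12}/(g_1g_2)=g_3g_{123}/(g_{13}g_{23})$, which follows from Eq. (3.13) for two opposite faces. Thus $Z=0$ in every case, and the YBE is proved.

## 4 Representations of the multi-colour BWM algebra

We now give two families of admissible graphs. The first carries a faithful representation of the $m$-colour algebra, and the second leads to RSOS models. In both, each colour $c$ is assigned a half-period $h_c$, and

$$q_c=\mathrm e^{-\mathrm i\lambda},\qquad\omega_c=\mathrm e^{-2\mathrm iy_c}.\tag{4.1}$$

### 4.1 Representation space

Let the parameters be *generic*, meaning that no non-trivial integer combination of $\lambda,y_1,\ldots,y_m$ lies in $\Lambda$. The $h_c$ are arbitrary and need not be distinct. Let $H$ be the set of half-periods that occur an odd number of times among them.

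The vertices are the $m$-tuples of Young diagrams, with the row lengths as coordinates. This graph also underlies the cyclotomic BWM algebras [17, 18]. A step adding the box in row $i$ and column $j$ of the diagram of colour $c$ has the value $\xi=y_c+(j-i)\lambda$, and the reverse step has the opposite value. The content of a step is $x=\xi+h_c$. We set

$$\Omega_a(z)=-\phi(-\lambda,2z)\prod_{h\in H}\psi_{\lambda/2}(z-h)\prod_{\text{steps from }a}\psi_\xi(z-h_c),\qquad\eta=\sum_cy_c+\Big(\frac{|H|}2-1\Big)\lambda .\tag{4.2}$$

Let us check admissibility. Genericity gives Eq. (3.8) and (B), with no forks. It also gives (A): two successive steps involving different boxes can be interchanged unless they add, or remove, adjacent boxes, and this happens exactly when $x-y=\pm\lambda$.

The first of Eqs. (3.11) follows from Eq. (3.9). For the second, record each box by the value of the step adding it. Adding a box of value $\xi$ changes the formal sum of addable minus removable boxes by $[\xi+\lambda]+[\xi-\lambda]-2[\xi]$. Now use $\psi_{-\xi}=1/\psi_\xi$ and

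$$\frac{\psi_{\xi+\lambda}(z)\,\psi_{\xi-\lambda}(z)}{\psi_\xi(z)^2}=\frac{s(z+\xi)}{s(z-\xi)} .$$

In particular, every $\Omega_a$ has the index of $\Omega_\emptyset$, which is $2\eta$.

Each colour has an odd number of steps at each vertex. By the choice of $H$, $\Omega_a$ therefore has residue $-\frac12$ at every half-period, and $\Gamma_a$ is regular there. The poles at $h+\lambda/2$ are cancelled by zeros of $\phi(-\lambda,2z)$. What remains are simple poles at the contents, with residues $G(a,b)\ne0$.

Eq. (3.11) implies that $G(a,b)G(b,a)=1$, and that $G(a,b)G(b,d)$ is the same for both halves of a square. Any two rising paths from $\emptyset$ to $a$ are related through squares. Hence $G(a,b)=g_b/g_a$, where $g_a$ is the product of $G$ along such a path. This establishes (C).

The representation space $\mathcal P_N$ is spanned by the paths of $N$ steps that start at $\emptyset$.

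### 4.2 Baxterization for any number of colours

Let $\mathcal D_j$ be the algebra of polynomials in $J_1,\ldots,J_j$. Our main result is as follows.

*For every $m$ and generic parameters (4.1), the $m$-colour BWM algebra acts faithfully on $\mathcal P_N$. Eqs. (3.16) and (4.2) define elements*

$$X_j(u)\in\mathcal D_{j+1}+\mathcal D_{j+1}\,\mathsf B_j\,\mathcal D_{j+1}+\mathcal D_{j+1}\,\mathsf E_j\,\mathcal D_{j+1}\tag{4.3}$$

*of the algebra. They are regular, satisfy Eq. (3.17) and generate a YBA, and $X_j(u)$ commutes with all generators at positions $k$ with $|j-k|\ge2$. For $m=2$, $h_1=0$ and $h_2=\pi\tau/2$, their limit as $\tau\to\mathrm i\infty$ is the solution (3.2).*

We first recover the path representation of a single colour, which is due to Leduc and Ram [19]. For fixed $\xi$ and $\tau\to\mathrm i\infty$,

$$\begin{gathered}\phi(u,\xi)\to\cot u+\cot\xi,\qquad\phi(u,\xi+\tfrac{\pi\tau}2)\to\frac1{\sin u},\\ s(\xi+\tfrac{\pi\tau}2)\to\frac1{\sin^2\lambda},\qquad\psi_y(\xi+\tfrac{\pi\tau}2)\to1 .\end{gathered}\tag{4.4}$$

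Take $m=1$ and $h_1=0$, and choose the roots so that they converge. Then

$$R_j(u)\to\cot u\;p_j+\cot(\eta-u)\,e_j+S_j .\tag{4.5}$$

Here $p_j=\mathcal I$ and, in the notation of Eq. (3.14), $e_j$ and $S_j$ have the entries

$$e=\delta_{a,d}\frac{\rho_b\rho_{b'}}{g_a},\qquad S=\delta_{b,b'}\cot(x-y)-e\cot(x+x')+\frac T{\rho_a\rho_d} .$$

Multiplying (4.5) by $-\sin\lambda$ and letting $u\to\pm\mathrm i\infty$, we obtain

$$b_j^\pm=-\sin\lambda\,\big[S_j\pm\mathrm i(e_j-p_j)\big].\tag{4.6}$$

These satisfy the first relation in (2.1). By Sec. 3 they are mutually inverse and obey the braid relation. If arcs are given the weight $\rho_b/\rho_a$, crossing symmetry says that a quarter turn takes $b^+$ to $b^-$. So we have invariance under regular isotopy.

The loop weight $\sum_bg_b/g_a$ is the sum of the residues of $\Gamma_a$ in a period strip. It depends only on $\Gamma_a(\pm\mathrm i\infty)$, and so, by Eq. (3.11), not on $a$. The residue of the inversion relation at $u=\eta$ gives $e_jR_j(-\eta)=0$. Hence $e_jb_j^+=b_j^+e_j$ is a multiple of $e_j$, with a factor that is also independent of $a$. At $a=\emptyset$ the two constants are $1+\sin2y_1/\sin\lambda$ and $\mathrm e^{-2\mathrm iy_1}$, in agreement with Eqs. (2.1) and (4.1).

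For general $m$ we proceed as in Ref. [8]. The tangle of each colour acts, by the matrices just found, on the subpath of that colour. Thus a mixed braid interchanges two steps with weight $1$, and the entries of $\mathsf E_j$ are products of two non-zero arc weights.

Let $\xi_j$ be the diagonal matrix giving the value of the $j$th step. Using $\cot x\mp\mathrm i=\mathrm e^{\mp\mathrm ix}/\sin x$ in Eq. (4.6), one finds entry by entry that

$$\mathsf B_j\,\mathrm e^{2\mathrm i\xi_j}=\mathrm e^{2\mathrm i\xi_{j+1}}\,\mathsf B_j^{-1}.$$

Hence $J_j$ acts as $\mathrm e^{2\mathrm i\xi_j}$. By genericity these eigenvalues separate paths. So $\mathcal D_j$ acts as the algebra of all diagonal matrices that depend on the first $j$ steps only.

Any two paths in $\mathcal P_N$ with the same end point are connected by moves of two kinds. One replaces half of a square by the other half, and the other replaces $(a,b,a)$ by $(a,b',a)$. Indeed, a rise followed by a fall can be replaced by a fall followed by a rise, unless it starts at $\emptyset$. Repeating this leads to a path that oscillates at $\emptyset$ and then only rises, and all such paths are connected.

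Each move corresponds to a non-zero entry of some $\mathsf B_j$ or $\mathsf E_j$. The image of the algebra therefore consists of all matrices that preserve the end point. Its dimension is the number of closed paths of length $2N$ at $\emptyset$, which is $m^N(2N-1)!!$ [20]. By Sec. 2, the representation is faithful.

The off-diagonal entries of $X_j(u)$ correspond to the same moves, and all its entries depend only on the first $j+1$ steps. This gives Eq. (4.3). None of these off-diagonal entries vanishes identically, so strings of every pair of colours cross, equal colours included. The commutation property holds because $X_j$ and the generators at position $j$ change only $a_j$ and depend only on $a_{j-1},a_j,a_{j+1}$.

Finally, let $m=2$, $h_1=0$ and $h_2=\pi\tau/2$. Then $\eta=y_1+y_2$, so $\mathrm e^{-2\mathrm i\eta}=\omega_1\omega_2$. By Eq. (4.4), $g_a$ tends to the product of its one-colour counterparts. Choose the roots accordingly, with $\sigma\to1/\sin\lambda$ on mixed squares. The mixed entries of $X_j$ then tend to the second line of Eq. (3.2). The entries within one colour are given by Eq. (4.5), and substituting Eq. (4.6) shows that they form the first line. This completes the proof.

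### 4.3 Solvable RSOS models

Let $\lambda=r\pi/L$, with $L\ge3$ and $r$ coprime to $2L$, and let $h_c\in\{0,\pi\tau/2\}$. Each colour has $n=n_c$ heights $a_i=a_i^{(c)}$, restricted in one of four ways:

- **B** ($n\ge2$): $a_1>\dots>a_n>0$ and $a_1+a_2<L$;
- **C** ($n\ge1$, $L$ even): $L/2>a_1>\dots>a_n>0$;
- **D** ($n\ge3$): $a_1>\dots>a_{n-1}>|a_n|$ and $a_1+a_2<L$;
- **A** ($n\ge1$): $a_1>\dots>a_n>a_1-L$.

The heights are integers for type C. For types B and D they lie either all in $\mathbb Z$ or all in $\mathbb Z+\frac12$. These three types are the ones used in Ref. [8]. For type A the heights lie in $\alpha_c+\mathbb Z$, where $1$ and the real numbers $\alpha_c$ are rationally independent.

Any number of colours of type A is allowed. Apart from these, each of the two half-periods may carry one of the following:

1. a single colour of type B, C or D;
2. a colour of type C or D with integer heights, together with a colour of type D with heights in $\mathbb Z+\frac12$.

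Let $\mu$ run over the pairs $(c,\pm i)$, and put $a_\mu=\pm a_i^{(c)}$ and $A_\mu=h_c+\lambda a_\mu$. The step $a\to a+\epsilon_\mu$ raises $a_\mu$ by one and has content $x_\mu=A_\mu+\lambda/2$. A colour of type B also has a tadpole, of content $h_c$, wherever $a_n^{(c)}\ne\frac12$. We treat it as a step in an extra coordinate with values $0$ and $1$, on which nothing depends.

With $\psi=\psi_{\lambda/2}$ and the data of Table 1, define

$$\Omega_a(z)=-\phi(-\lambda,2z)\,W(z)\prod_\mu\psi(z-A_\mu),\qquad W(z)=\prod_cw_c(z-h_c),\qquad\eta=\sum_cy_c+\Big(\frac m2-1\Big)\lambda,\tag{4.7}$$

$$g_a=\prod\vartheta_{cc'}\big(\lambda a_i^{(c)}-\lambda a_j^{(c')}\big)\,\vartheta_{cc'}\big(\lambda a_i^{(c)}+\lambda a_j^{(c')}\big)\prod_{c,c',i}k_{cc'}\big(a_i^{(c')}\big).\tag{4.8}$$

The first product in Eq. (4.8) runs once over each pair of distinct heights. If $h_c=h_{c'}$, then $\vartheta_{cc'}=\vartheta_1$ and $\varepsilon_{cc'}=-1$. Otherwise $\vartheta_{cc'}=\vartheta_4$ and $\varepsilon_{cc'}=1$.

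| Type of $c$ | $2y_c$ | $w_c(z)$ | $k_{cc'}(a)$ |
|---|---|---|---|
| A, D | $(2n_c-1)\lambda$ | $1$ | $1$ |
| B | $2n_c\lambda$ | $\psi(z)$ | $\vartheta_{cc'}(\lambda a)$ |
| C | $(2n_c+1)\lambda+\pi$ | $-\mathrm e^{2\pi\mathrm it(z)}\psi(z)\psi(z-\frac\pi2)$ | $\varepsilon_{cc'}^{\lfloor a\rfloor}\vartheta_{cc'}(\lambda a)\vartheta_{cc'}(\lambda a+\frac\pi2)$ |

Table 1

*If $\sin2\eta\ne0$, this graph is admissible, so that Eq. (3.16) defines a solvable elliptic RSOS model.*

For the proof, note that for $j\in\frac12\mathbb Z$ we have $\lambda j\in\Lambda$ exactly when $j\in L\mathbb Z$. The restrictions on the heights thus give $g_a\ne0$, and $A_\mu\ne A_\nu$ for $\nu\ne\pm\mu$. For real $\xi$ one has $\psi(\xi+\lambda/2+h_c-h_{c'})=\vartheta_{cc'}(\xi+\lambda)/\vartheta_{cc'}(\xi)$, whence

$$\frac{g_{a+\epsilon_\mu}}{g_a}=W(x_\mu)\prod_{\nu\ne\pm\mu}\psi(x_\mu-A_\nu).\tag{4.9}$$

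This vanishes exactly when $a+\epsilon_\mu$ violates the restrictions, with one exception: the forbidden step from $a_n=\frac12$ to $-\frac12$ in type B.

Consider (A). Contents of different colours never differ by $0$ or $\pm\lambda$, and steps of different colours can always be interchanged. Two equal steps have $y-x=\lambda$ and form the only path between their ends. Steps $\mu$ and $\nu\ne\pm\mu$ of one colour have $x-y=\lambda(a_\mu-a_\nu)\ne0$. They cannot be interchanged exactly when $\epsilon_\nu$ violates an inequality that $\epsilon_\mu$ restores, that is, when $a_\mu-a_\nu\equiv1$ modulo $L$. The value $-1$ is excluded because $a+\epsilon_\mu$ is allowed. A tadpole can be interchanged with every step except those between $a_n=\frac12$ and $\frac32$, and these are exactly the steps of content $h_c\pm\lambda$.

As for (B), two steps share a content only if $A_\mu=A_{-\mu}$. By Eq. (4.9) they form a fork. Their reverses are not in forks, since $2\lambda\notin\Lambda$.

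We turn to (C). Eq. (3.11) follows from Eq. (3.9) and the fact that $\psi(z+\lambda/2)/\psi(z-\lambda/2)$ is a constant multiple of $s(z)$. The poles of $W$ are simple, differ from the $x_\mu$, and are cancelled by zeros of $\phi(-\lambda,2z)$. If $x_\mu$ is not a half-period, then $-\phi(-\lambda,2z)\psi(z-A_\mu)\psi(z-A_{-\mu})$ has a simple pole there. Its residue is $1$, or $2$ if $A_\mu=A_{-\mu}$. The other factors of $\Omega_a$ supply the ratio (4.9).

It remains to examine a half-period $h$. There $W(h)=1$, unless $h=h_c$ for a colour of type B, when $W(h)=-1$. Each pair $\psi(z-A_\mu)\psi(z-A_{-\mu})$ equals $1$ at $h$, unless $h=x_{\pm\mu}$, when it equals $-1$; the latter happens for at most one pair. If no minus sign occurs, $\Gamma_a$ is regular at $h$ and no step has this content. If exactly one occurs, the residue is $1$ and there is one such step, with $g_b=g_a$. Both occur only in type B at $a_n=\frac12$, where $\Gamma_a$ is regular and neither step exists. This proves admissibility.

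Now take $m=2$, $h_1=0$ and $h_2=\pi\tau/2$, with any two types from B, C and D. As in Sec. 4.2, the limit $\tau\to\mathrm i\infty$ is Eq. (3.2) evaluated on the matrices (4.6). With a suitable choice of square roots, these are the matrices in Eq. (4.12) of Ref. [8]. The comparison is direct except for the diagonal entries (3.15), which in both solutions are determined from the others by $X_j(\eta)X_j(-\eta)=0$.

Hence each of the six series of RSOS models of Ref. [8] has an elliptic extension, provided that $r$ is odd and $\sin2\eta\neq0$. For given ranks, the last condition excludes only finitely many $L$. The case (C,C) with $n_1=n_2=1$ corresponds to the elliptic model of Ref. [7].

The rules above also allow three and four colours without using type A. With type A, any number of colours is possible. The weights are invariant when all heights of a type A colour are shifted by $2L$, so these models too can be defined with finitely many local states.

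## 5 Discussion

The question left open in Ref. [8] has two answers. With scalar coefficients, two colours is the limit: for $m\ge3$ no regular solution of Eq. (3.1) contains the braids of even two colours. With coefficients depending on the Jucys–Murphy elements, the generic algebra with a common $q$ can be Baxterized for every $m$. The solution is elliptic, and the twists $\omega_1,\ldots,\omega_m$ remain free. A different state-dependent Baxterization, for one-colour algebras, has been studied by Ren [21].

The price for passing beyond two colours is that the face operators (4.3) are local in path representations, but need not be so in vertex representations. We obtain no multi-colour vertex models. Nor have we considered solutions that are not regular, or not of difference form.

The idea of shifting heights by $\pi\tau/2$ is taken from Ref. [7], where it is applied to the $C_2^{(1)}$ model. When only types A and D occur, the weights of Sec. 4.3 are, up to gauge, the unrestricted $D_n^{(1)}$ weights of Ref. [16] at shifted heights. We expect the other cases to be related in the same way to the unrestricted models of Refs. [11, 16, 22]. What Sec. 4.3 adds is the restriction to products of graphs and the identification with the two-colour models. The solution of Sec. 4.2 differs from these finite-rank families in that its crossing parameter varies continuously at fixed $\lambda$.

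It remains to determine the physical regimes and local state probabilities of the new RSOS models, and to treat the levels with $\sin2\eta=0$.
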